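\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of a bound on the strong chromatic index of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong chromatic index $\chi_s'(G)$ is the least number of induced matchings that partition the edges of a graph $G$. For a bipartite graph $G$ whose two sides have maximum degrees $\Delta_A$ and $\Delta_B$, Brualdi and Quinn Massey conjectured that $\chi_s'(G)\le\Delta_A\Delta_B$, and Hao, Yang, and Yu proved that $\chi_s'(G)\le 1.676\,\Delta_A\Delta_B$ when both degrees are large. We give a short proof of their theorem, in the form $\chi_s'(G)\le\frac53\Delta_A\Delta_B$ whenever $\max\{\Delta_A,\Delta_B\}\ge 25000$. It consists of two greedy colorings and one random partition of a side of $G$.
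\end{abstract}

\maketitle

\section{Introduction}

Throughout, a graph is finite and has no loops or parallel edges. We write $E(G)$ for the edge set of a graph $G$, $\Delta(G)$ for its maximum degree, and $N(v)$ for the set of neighbors of a vertex $v$. If $G$ is bipartite with partite sets $A$ and $B$, then $\Delta_A$ and $\Delta_B$ are the largest degrees occurring in $A$ and in $B$, and in the notation $ab$ for an edge it is understood that $a\in A$ and $b\in B$. We put $[k]=\{1,\dots,k\}$, and we allow the parts of a partition to be empty.

Two distinct edges \emph{conflict} if they have a common end or are joined by a third edge. A \emph{strong edge-coloring} gives different colors to conflicting edges, so that each color class is an induced matching, and the \emph{strong chromatic index} $\chi_s'(G)$ is the fewest colors with which this can be done. Greedy coloring needs at most $2\Delta(G)^2$ colors, and a conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il predicts that $\frac54\Delta(G)^2$ are enough. For large $\Delta(G)$, Molloy and Reed~\cite{MR} lowered the coefficient $2$ to $1.998$ by showing that the conflict graph has sparse neighborhoods. Their approach was refined in~\cite{BJ,BPP,HJK,DHJKV}. More recently, Wang~\cite{W} reached $1.3332$ by means of random star forests.

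For bipartite graphs, Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST} proposed the bound $\Delta(G)^2$. Brualdi and Quinn Massey~\cite{BQ} refined this by treating the two sides separately.

\begin{conjecture}[Brualdi and Quinn Massey]\label{conj}
Every bipartite graph $G$ with partite sets $A$ and $B$ satisfies $\chi_s'(G)\le\Delta_A\Delta_B$.
\end{conjecture}

The conjecture is known when $\min\{\Delta_A,\Delta_B\}\le3$; see~\cite{N,HYZ}. Hao, Yang, and Yu~\cite{HYY} proved that $\chi_s'(G)\le1.676\,\Delta_A\Delta_B$ for all sufficiently large $\Delta_A$ and $\Delta_B$. They estimate the density of neighborhoods in the conflict graph by counting paths and $4$-cycles, and then apply the coloring theorem of Hurley, de Joannis de Verclos, and Kang~\cite{HJK}. Davey et al.~\cite{DHJKV} used flag algebras to obtain the coefficient $1.6633$ when $\Delta_B/\Delta_A$ is a fixed rational number. Luo, Yu, and Zhou~\cite{LYZ} then showed, by a more direct argument, that $\chi_s'(G)\le(1+o(1))\Delta_A\Delta_B$ as $\max\{\Delta_A,\Delta_B\}\to\infty$. Their proof, later adapted to Ore-degrees by Adnan and Wang~\cite{AW}, is the simplest earlier proof of the bound of~\cite{HYY} that we know.

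We give a shorter proof of that bound, in the following explicit form.

\begin{theorem}\label{thm-main}
Let $G$ be a bipartite graph with partite sets $A$ and $B$. If $\max\{\Delta_A,\Delta_B\}\ge25000$, then
\[
\chi_s'(G)\le\tfrac53\,\Delta_A\Delta_B<1.676\,\Delta_A\Delta_B .
\]
\end{theorem}

We take one idea from~\cite{LYZ}: if $A$ is linearly ordered and each vertex of $B$ selects the edge to its first neighbor, then $\Delta_A$ colors suffice for the selected edges. Luo, Yu, and Zhou arrange for \emph{every} edge to be selected. This takes so many orders that they cannot each receive $\Delta_A$ colors. Accordingly, one round of random choices produces a balanced family of orders, and a second round distributes the edges among the orders so that smaller palettes suffice. Each round needs a Chernoff-type inequality and the local lemma.

The point of this note is that more than half of the edges may be left unselected. We split $A$ at random into about $\Delta_B/2$ parts and spend a full palette of $\Delta_A$ colors on each part. At every vertex of $B$, this leaves at most about $\frac7{12}\Delta_B$ edges. A degeneracy argument, which needs no information about the leftover degrees in $A$, colors these with about $\frac76\Delta_A\Delta_B$ further colors, and $\frac12+\frac76=\frac53$. Thus neither the balanced family nor the second round is needed, and the only tools are Markov's inequality and one application of the local lemma. The argument does not recover the asymptotically sharp coefficient of~\cite{LYZ}. We note that splitting a set by the local lemma and then ordering the parts is a device familiar from the work of F\"uredi and Kahn~\cite{FK} on the dimension of posets.

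Section~\ref{sec2} turns a partition of $A$ into a strong edge-coloring. Section~\ref{sec3} estimates how many parts of a random partition a neighborhood misses, and Section~\ref{sec4} combines the two to prove Theorem~\ref{thm-main}.

\section{Coloring edges from a partition of one side}\label{sec2}

In this section, $G$ is a bipartite graph with partite sets $A$ and $B$. Two distinct edges $ab$ and $a'b'$ conflict if and only if
\begin{equation}\label{eq-conflict}
ab'\in E(G)\quad\text{or}\quad a'b\in E(G).
\end{equation}
(This includes the cases $a=a'$ and $b=b'$.) For $F\subseteq E(G)$, let $\chi(F)$ be the least number of colors in a coloring of $F$ that separates all pairs of edges conflicting in $G$. Using disjoint palettes, we see that $\chi(F\cup F')\le\chi(F)+\chi(F')$.

The first lemma is a form of the column lemma of Luo, Yu, and Zhou~\cite{LYZ}. We include its proof.

\begin{lemma}\label{lem-first}
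Let $X\subseteq A$ be linearly ordered, and let $F$ be the set of edges $ab$ such that $a$ is the first vertex of $N(b)\cap X$. Then $\chi(F)\le\Delta_A$.
\end{lemma}

\begin{proof}
Color the edges of $F$ greedily in the order of their ends in $X$, breaking ties arbitrarily. Suppose that $a'b'$ precedes $ab$ and conflicts with it. If $a'b\in E(G)$, then $a'=a$, because no vertex of $N(b)\cap X$ comes before $a$. So $b'\in N(a)$ in both cases of~\eqref{eq-conflict}. Each vertex of $B$ lies on at most one edge of $F$, and hence at most $\Delta_A-1$ earlier edges conflict with $ab$.
\end{proof}

The edges that remain will be handled by the standard fact that bounded out-degree implies bounded degeneracy.

\begin{lemma}\label{lem-rest}
Let $r\ge0$ be an integer, and let $R\subseteq E(G)$ contain at most $r$ edges at each vertex of $B$. Then $\chi(R)\le2r\Delta_A$.
\end{lemma}

\begin{proof}
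We use induction on $|R|$ and may assume $R\ne\emptyset$. Draw an arc from $ab\in R$ to every other edge $a'b'\in R$ with $b'\in N(a)$. At most $r\Delta_A$ edges of $R$ meet $N(a)$, and $ab$ is one of them, so fewer than $r\Delta_A$ arcs leave $ab$. By~\eqref{eq-conflict}, each conflicting pair in $R$ carries an arc, so there are fewer than $r\Delta_A|R|$ such pairs. Hence some edge of $R$ conflicts with fewer than $2r\Delta_A$ others. Color the other edges by induction, and color this one last.
\end{proof}

Given a partition $A=A_1\cup\dots\cup A_k$ and a vertex $b\in B$, let
\[
z(b)=\bigl|\{i\in[k]:N(b)\cap A_i=\emptyset\}\bigr|
\]
be the number of parts that $b$ misses. The two lemmas give the following bound.

\begin{lemma}\label{lem-partition}
Suppose that every vertex of $B$ has degree $q$. If $A$ is partitioned into $k$ parts and $m=\max_{b\in B}z(b)$, then
\[
\chi_s'(G)\le(2q-k+2m)\Delta_A .
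\]
\end{lemma}

\begin{proof}
Order each $A_i$ arbitrarily, and let $F_i$ be the set defined in Lemma~\ref{lem-first} for $X=A_i$. A vertex $b\in B$ lies on exactly $k-z(b)$ edges of $F_1\cup\dots\cup F_k$, so it lies on at most $q-k+m$ of the remaining edges. By Lemmas~\ref{lem-first} and~\ref{lem-rest}, $\chi_s'(G)\le k\Delta_A+2(q-k+m)\Delta_A$.
\end{proof}

\section{Bounding the number of missed parts}\label{sec3}

To apply Lemma~\ref{lem-partition}, we need $z(b)$ to be small. For a random partition this is an occupancy question, which the usual exponential moment answers directly.

\begin{lemma}\label{lem-miss}
Let $k\ge1$ and $q\ge2k$ be integers. Place $q$ objects independently and uniformly at random into parts indexed by $[k]$, and let $Z$ be the number of empty parts. Then $\Pr(Z\ge k/6)\le0.998^k$.
\end{lemma}

\begin{proof}
By the binomial theorem, $(3/2)^Z=\sum_J2^{-|J|}$, where $J$ runs over the sets $J\subseteq[k]$ all of whose parts are empty. A fixed $J$ has this property with probability $(1-|J|/k)^q\le e^{-2|J|}$. Therefore
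\[
\mathbb E\bigl[(3/2)^Z\bigr]\le\sum_{J\subseteq[k]}(2e^2)^{-|J|}=\Bigl(1+\frac1{2e^2}\Bigr)^k\le1.0677^k .
\]
Since $(3/2)^{1/6}>1.0699$, Markov's inequality gives $\Pr(Z\ge k/6)\le(1.0677/1.0699)^k\le0.998^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec4}

We use the symmetric form of the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL}; see~\cite[Corollary~5.1.2]{AS}.

\begin{theorem}[Lov\'asz Local Lemma]\label{thm-lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

Let $G$ be as in Theorem~\ref{thm-main}. By symmetry, assume that $q:=\Delta_B\ge\Delta_A$, so $q\ge25000$. We may also assume that every vertex of $B$ has degree $q$: attaching new leaves to vertices of $B$ does not change $\Delta_A$ and cannot decrease $\chi_s'(G)$.

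Let $k=\lfloor q/2\rfloor$, and place the vertices of $A$ independently and uniformly at random into parts $A_1,\dots,A_k$. By Lemma~\ref{lem-miss}, for each $b\in B$ the event $z(b)\ge k/6$ has probability at most $0.998^k\le e^{-(q-1)/1000}$. This event is determined by the choices made on $N(b)$. It is therefore mutually independent of the events of all vertices $b'$ with $N(b')\cap N(b)=\emptyset$, and this excludes at most $q(\Delta_A-1)\le q^2-1$ other vertices. For $q\ge25000$ we have $1+2\ln q\le(q-1)/1000$, that is, $e\cdot e^{-(q-1)/1000}\cdot q^2\le1$. So Theorem~\ref{thm-lll} yields a partition in which $m=\max_{b\in B}z(b)$ is less than $k/6$.

As $m$ and $k$ are integers, $6m\le k-1$. Since $2k+1\ge q$, Lemma~\ref{lem-partition} now gives
\[
\chi_s'(G)\le\Bigl(2q-k+\frac{k-1}{3}\Bigr)\Delta_A=\Bigl(2q-\frac{2k+1}{3}\Bigr)\Delta_A\le\frac53\,\Delta_A\Delta_B .
\]
This proves Theorem~\ref{thm-main}.\qed

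\end{document}
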